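\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\va}{{\vec a}}
\newcommand{\vb}{{\vec b}}
\newcommand{\vc}{{\vec c}}
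\newcommand{\vv}{{\vec v}}
\newcommand{\vz}{{\vec z}}

\title[A short proof of the classification of kink clusters]
{A short proof of the classification of kink clusters \\ for scalar fields in dimension 1+1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation on the line with a symmetric double-well potential.
A kink $n$-cluster is a solution which converges, as $t\to\infty$, to a chain of $n$ alternating kinks and antikinks, infinitely separated and at rest.
Jendrej and Lawrie proved that the positions of the kinks at one time determine a unique cluster, provided that these positions are close to an explicit logarithmic configuration.

We give a short, self-contained proof of this classification, which applies to all sufficiently separated positions and yields Lipschitz dependence on them.
The main observation is that the interaction energy of the kinks is concave to leading order, so that the distance between the positions of two clusters is, up to a small error, a convex function of time.
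No Lyapunov--Schmidt reduction and no knowledge of the asymptotic law of motion are needed. That law follows from the same convexity argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}
Let $U:\R\to[0,\infty)$ be smooth and even, with $U>0$ on $(-1,1)$, $U(1)=0$ and $U''(1)=1$. We are concerned with real-valued solutions of
\begin{equation}\label{eq:csf}
\p_t^2\phi-\p_x^2\phi+U'(\phi)=0,\qquad (t,x)\in\R\times\R.
\end{equation}
After normalization, this covers the $\phi^4$ and sine-Gordon models. The energy of a state $\bs\phi=(\phi,\dot\phi)$ is
\[
E(\bs\phi)=\frac12\|\dot\phi\|_{L^2}^2+E_p(\phi),\qquad E_p(\phi)=\int_\R\Big(\frac12(\p_x\phi)^2+U(\phi)\Big)\ud x.
\]
The finite-energy states with limits $\iota_\pm\in\{-1,1\}$ at $\pm\infty$ form an affine space $\cE_{\iota_-,\iota_+}$ modeled on $\cE=H^1\times L^2$. By a solution we mean a continuous curve $\bs\phi=(\phi,\p_t\phi)$ in one of these spaces which satisfies \eqref{eq:csf}. The Cauchy problem is globally well posed, the flow is continuous, and $E$ is conserved. These standard facts follow from Duhamel's formula, the embedding $H^1\subset L^\infty$ and the sign of $U$; see \cite[Section X.13]{RS} for the method.

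The \emph{kink} is the odd increasing static solution $H$ given by $\p_xH=\sqrt{2U(H)}$, $H(0)=0$, and $-H$ is the \emph{antikink}. We set
\[
M=E_p(H)=\|\p_xH\|_{L^2}^2,\qquad \kappa=\exp\int_0^1\Big(\frac1{\sqrt{2U(y)}}-\frac1{1-y}\Big)\ud y.
\]
The state of a kink at position $a$ with velocity $v\in(-1,1)$ is
\[
\bs H(a,v)=\big(H(\gamma_v(\cdot-a)),\,-v\gamma_v(\p_xH)(\gamma_v(\cdot-a))\big),\qquad\gamma_v=(1-v^2)^{-1/2}.
\]

\subsection{The notion of a kink cluster}
We use the definitions of \cite{JL}. Fix $n\geq1$. For $a_1\leq\dots\leq a_n$ and $\vv\in(-1,1)^n$, let
\[
\bs H(\va,\vv)=\bs1+\sum_{k=1}^n(-1)^k\big(\bs H(a_k,v_k)+\bs1\big),\qquad
\rho(\va,\vv)=\sum_{k=1}^{n-1}e^{-(a_{k+1}-a_k)}+|\vv|^2,
\]
where $\bs 1=(1,0)$. The distance of $\bs\phi\in\cE_{1,(-1)^n}$ to slow, well-separated multikinks is measured by
\[
\bfd(\bs\phi)=\inf_{\va,\vv}\bfd(\bs\phi;\va,\vv),\qquad
\bfd(\bs\phi;\va,\vv)=\|\bs\phi-\bs H(\va,\vv)\|_\cE^2+\rho(\va,\vv).
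\]

\begin{definition}
A solution $\bs\phi$ is a \emph{kink $n$-cluster} if $\lim_{t\to\infty}\bfd(\bs\phi(t))=0$.
\end{definition}

In \cite{JL}, clusters are first introduced through the following equivalent property. The equivalence plays no role in the classification, and we prove it in Section~\ref{ssec:char} for completeness.

\begin{proposition}\label{prop:char}
A solution is a kink $n$-cluster if and only if $E(\bs\phi)\leq nM$ and there are points $x_0(t)\leq\dots\leq x_n(t)$ with $\phi(t,x_k(t))\to(-1)^k$ as $t\to\infty$.
\end{proposition}

Let $\bs J(u,\dot u)=(\dot u,-u)$. The \emph{positions} $\va(\bs\phi)$ and \emph{velocities} $\vv(\bs\phi)$ of the kinks are defined by the next lemma, proved in Section~\ref{ssec:param}.

\begin{lemma}[Modulation parameters]\label{lem:mod-intro}
There exist $\eta_1,C>0$ such that, if $\bfd(\bs\phi)$ is small enough, then exactly one pair $(\va,\vv)=(\va(\bs\phi),\vv(\bs\phi))$ satisfies $\bfd(\bs\phi;\va,\vv)<\eta_1$ and
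\begin{equation}\label{eq:symp}
\la\bs\phi-\bs H(\va,\vv),\bs J\p_a\bs H(a_k,v_k)\ra=\la\bs\phi-\bs H(\va,\vv),\bs J\p_v\bs H(a_k,v_k)\ra=0,\qquad 1\leq k\leq n.
\end{equation}
For this pair, $\bfd(\bs\phi;\va,\vv)\leq C\,\bfd(\bs\phi)$.
\end{lemma}

By the last bound, the choice of $\eta_1$ is immaterial when $\bfd(\bs\phi)$ is small. These are therefore the same parameters as in \cite{JL}.

\subsection{Main results}

\begin{mainthm}[Classification of kink $n$-clusters]\label{thm:main}
For every sufficiently small $\eta_0>0$ there exists $L_0>0$ with the following property. Let $L\geq L_0$, $t_0\in\R$, and let $\va_0\in\R^n$ satisfy $a_{0,k+1}-a_{0,k}\geq L$ for $1\leq k<n$. Then \eqref{eq:csf} has exactly one solution such that
\begin{itemize}
\item $\bfd(\bs\phi(t))<\eta_0$ for all $t\geq t_0$, and $\lim_{t\to\infty}\bfd(\bs\phi(t))=0$;
\item $\va(\bs\phi(t_0))=\va_0$.
\end{itemize}
Moreover, $\bfd(\bs\phi(t))\leq C/(e^L+(t-t_0)^2)$ for $t\geq t_0$, with $C=C(U,n)$, and the map $\va_0\mapsto\bs\phi(t_0)$ is Lipschitz.
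\end{mainthm}

\begin{remark}
The classification theorem of Jendrej and Lawrie \cite[Theorem 3]{JL} asserts the same existence and uniqueness when $t_0\geq\tau_0$ and
\begin{equation}\label{eq:JL-data}
\max_{1\leq k<n}\Big|a_{0,k+1}-a_{0,k}-2\log(\kappa t_0)+\log\frac{Mk(n-k)}2\Big|<\eta_0.
\end{equation}
For $\tau_0$ large, \eqref{eq:JL-data} forces all the gaps to exceed $L_0$, so their theorem is a special case of Theorem~\ref{thm:main}. They expected \eqref{eq:JL-data} to be unnecessary. Theorem~\ref{thm:main} confirms this in the class of solutions used in their statement. It also contains the existence result \cite[Theorem 2]{JL}.
\end{remark}

From some time on, every kink $n$-cluster is one of the solutions described by Theorem~\ref{thm:main}. The method also recovers \cite[Theorem 1]{JL}, which is an ingredient of the original proof of the classification but not of the present one.

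\begin{mainthm}[Asymptotic dynamics of kink $n$-clusters]\label{thm:asym}
Let $\bs\phi$ be a kink $n$-cluster, with positions $\va(t)$ and velocities $\vv(t)$. Then, as $t\to\infty$,
\[
a_{k+1}(t)-a_k(t)=2\log(\kappa t)-\log\frac{Mk(n-k)}2+o(1),\qquad tv_k(t)=2k-n-1+o(1),
\]
and $\|\bs\phi(t)-\bs H(\va(t),\vv(t))\|_\cE=O(t^{-7/4})$.
\end{mainthm}

\subsection{Structure of the paper and main ideas}
We write a solution as $\phi=H(\vz)+g$, where $H(\vz)$ is a multikink at rest with centers $\vz$. The Lorentz parameters are needed only to translate the result into the variables of Lemma~\ref{lem:mod-intro}. The centers approximately obey the attractive Toda system
\begin{equation}\label{eq:toda}
M\vz\,''=2\kappa^2\nabla\rho(\vz),\qquad\rho(\vz)=\sum_{k=1}^{n-1}e^{-(z_{k+1}-z_k)}.
\end{equation}
The function $\rho$ is convex. Hence the difference $\vb$ of two solutions of \eqref{eq:toda} satisfies $\vb\cdot\vb\,''\geq0$, and $|\vb|$ is a convex function of time. If the velocities tend to $0$, then $|\vb|$ is sublinear, and so it is nonincreasing. This is uniqueness for \eqref{eq:toda}, and the paper consists in carrying the argument over to \eqref{eq:csf}.

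Section~\ref{sec:static} contains the static estimates. In Section~\ref{sec:mod} we show that $\rho\lesssim t^{-2}$ along a cluster, by differentiating one linear combination of the momenta. Conservation of energy then gives $\|g\|_{H^1}\lesssim t^{-7/4}$. In Section~\ref{sec:exist} we construct clusters by releasing a multikink from rest at a late time and applying degree theory.

Section~\ref{sec:diff} is the core of the proof. We subtract the equations of two clusters. A plain energy estimate controls the difference of the remainders, with the loss of one power of $t$. The loss is affordable because the remainder enters the equation for $\vz$ quadratically, or multiplied by an equally small factor, and because $7/4>3/2$. Convexity then closes the estimate. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}. Comparing a cluster with an explicit solution of \eqref{eq:toda} gives Theorem~\ref{thm:asym} in Section~\ref{sec:asym}.

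\subsection{Further discussion and related results}
The case $n=2$ is due to Jendrej, Kowalczyk and Lawrie \cite{JKL}. For general $n$, asymptotics and existence were obtained in \cite{JL0} and the classification in \cite{JL}; we know of no other proof of the latter. The argument of \cite{JL} first determines the asymptotics through a detailed study of the perturbed Toda system. It then solves a projected wave equation for each trial trajectory, with an elliptic corrector and a twice-modified energy, and estimates the dependence on the trajectory. Finally it solves the bifurcation equations by diagonalizing the Toda system linearized at its explicit solution. None of these steps is needed here. The other results of \cite{JL}, in particular those on profiles of collapse, are not revisited.

Several of our tools come from these works. The decomposition around static multikinks is that of \cite{JKL,JL0}. Correcting the velocities and the linearized energy by localized momenta is taken from \cite{JKL}, and goes back to Jendrej \cite{J} and Rapha\"el and Szeftel \cite{RaSz}. Constructing multi-solitons backward in time and passing to a weak limit is the method of Merle \cite{Merle} and Martel \cite{Martel}. Combining it with a topological argument to prescribe the positions is an idea of \cite{JL0}, where the Poincar\'e--Miranda theorem is used. The value of the force between kinks is classical \cite[Chapter 5]{MS}, and so is the convexity of the distance between two motions in a concave potential. The contribution of this paper is to base the classification on that convexity, together with the short routes to decay and existence in Sections~\ref{ssec:decay} and~\ref{sec:exist}. No result of \cite{JKL,JL0,JL} is used in the proofs.

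\subsection{Notation}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$, the latter also for pairs. We abbreviate $\bs H(\vz)=(H(\vz),0)=\bs H(\vz,\vec0)$ and $\rho(\vz)=\rho(\vz,\vec0)$. The symbols $\p_k$, $\p^\alpha$ and $\nabla$ denote derivatives with respect to $\vz$. Primes denote time derivatives, except on $U$. Unless stated otherwise, the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $U$ and $n$.

\section{Kinks and interactions between them}\label{sec:static}
\subsection{Interaction of the kinks}
For $x\geq0$ we have $x=\int_0^{H(x)}(2U)^{-1/2}=-\log\big((1-H(x))/\kappa\big)+O(1-H(x))$. Together with the equation for $H$, this shows that
\begin{equation}\label{eq:tails}
1-H(x),\quad\p_xH(x),\quad-\p_x^2H(x)\quad\text{all equal}\quad\kappa e^{-x}+O(e^{-2x})\quad\text{for }x\geq0,
\end{equation}
and that each derivative of $H$ is $O(e^{-|x|})$. We introduce the following functions of $\vz$:
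\begin{gather*}
K_k=(-1)^kH(\cdot-z_k),\qquad Z_k=\p_kH(\vz)=-\p_xK_k,\qquad Y_k=\p_kZ_k,\\
V=U''(H(\vz)),\qquad\cL=-\p_x^2+V,\\
W=E_p(H(\vz))-nM,\qquad f=-\p_x^2H(\vz)+U'(H(\vz))=U'(H(\vz))-\sum_kU'(K_k).
\end{gather*}
Note that $\|Z_k\|^2=M$, $\la Y_k,Z_k\ra=0$, $\p_kW=\la f,Z_k\ra$, and
\begin{equation}\label{eq:LZ}
\p_kf=\cL Z_k=(V-U''(K_k))Z_k.
\end{equation}

\begin{lemma}\label{lem:inter}
If $\rho=\rho(\vz)\leq1$, $|\alpha|\leq2$ and $j\neq k$, then
\begin{align}
\|\p^\alpha f\|+|\p^\alpha\la Z_j,Z_k\ra|&\lesssim\rho^{9/10},\label{eq:f}\\
|\p^\alpha(W+2\kappa^2\rho)|&\lesssim\rho^{3/2}.\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
The function
\[
H(\vz)-K_k=\sum_{j<k}(-1)^j(H(\cdot-z_j)-1)+\sum_{j>k}(-1)^j(H(\cdot-z_j)+1)
\]
and its derivatives are $O(\min(1,\rho e^{|x-z_k|}))$. Hence $(H(\vz)-K_k)Z_k$ and its derivatives are
\begin{equation}\label{eq:pointwise}
O\big(\min(e^{-|x-z_k|},\rho)\big)=O\big(\rho^{9/10}e^{-|x-z_k|/10}\big).
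\end{equation}
Applying $\p_j$ to this product gives $Z_jZ_k$. By \eqref{eq:LZ}, $\p_kf$ is the same product times a function with bounded derivatives. This proves \eqref{eq:f}, except for the bound on $f$ itself. For that, integrate $\nabla f$ along the ray $\vz+s(1,2,\dots,n)$, $s\geq0$, on which $\rho$ decays like $e^{-s}$ and $f\to0$ pointwise.

Let $k<j$, $d=z_j-z_k$ and $\bar x=(z_j+z_k)/2$. We have $\p_j\p_kW=\la Z_k,\cL Z_j\ra$. Integrating by parts twice on $(-\infty,\bar x)$, we get
\[
\p_j\p_kW=\int_{-\infty}^{\bar x}Z_j\,\cL Z_k\ud x+\int_{\bar x}^\infty Z_k\,\cL Z_j\ud x+(Z_j\p_xZ_k-Z_k\p_xZ_j)(\bar x).
\]
By \eqref{eq:pointwise}, both integrals are $O(\rho e^{-d/2})$. By \eqref{eq:tails}, the last term is $-2\kappa^2(-1)^{j+k}e^{-d}+O(e^{-3d/2})$. Since $e^{-d}\leq\rho^{j-k}$, we obtain \eqref{eq:W} for $\p^\alpha=\p_j\p_k$. The case $\p^\alpha=\p_k^2$ follows, because $\sum_j\p_j$ annihilates $W$ and $\rho$. Finally, $\nabla W\to0$ along the ray by \eqref{eq:f}, and $W\to0$ by dominated convergence around each center. Two integrations along the ray give the remaining cases.
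\end{proof}

\subsection{Coercivity}
For $\bs w=(w,\dot w)\in\cE$, let $Q(\bs w)=\frac12\|\dot w\|^2+\frac12\la\cL w,w\ra$.

\begin{lemma}\label{lem:coer}
There exist $c,C>0$ such that $Q(\bs w)\geq c\|\bs w\|_\cE^2-C\sum_k\la Z_k,w\ra^2$ whenever $\rho(\vz)$ is small enough.
\end{lemma}

\begin{proof}
The operator $-\p_x^2+U''(H)$ has essential spectrum $[1,\infty)$ and annihilates the positive function $\p_xH$. Thus $0$ is its simple, isolated lowest eigenvalue, which gives the claim for $n=1$. In general, choose $\zeta_k$ with $\sum_k\zeta_k^2=1$, such that $\zeta_k(z_k)=1$, $\zeta_k$ varies only in the middle thirds of the gaps adjacent to $z_k$, and $\|\p_x\zeta_k\|_{L^\infty}=o(1)$ as $\rho\to0$. Then
\[
\la\cL w,w\ra=\sum_k\la\cL(\zeta_kw),\zeta_kw\ra-\sum_k\|w\,\p_x\zeta_k\|^2.
\]
On the support of $\zeta_k$ we have $V=U''(K_k)+o(1)$. Also, $\la Z_k,\zeta_kw\ra=\la Z_k,w\ra+o(1)\|w\|$. It remains to apply the case $n=1$ to each $\zeta_kw$.
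\end{proof}

\subsection{Choice of the parameters}\label{ssec:param}
The next lemma contains Lemma~\ref{lem:mod-intro}. It also defines the \emph{centers} $\vz(\bs\phi)$, which we use in most of the paper.

\begin{lemma}\label{lem:mod}
There exists $\eta_1>0$ such that the following holds if $\bfd(\bs\phi)$ is small enough. Let $S$ be the set of pairs $\xi=(\va,\vv)$ with $\bfd(\bs\phi;\xi)<\eta_1$.
\begin{enumerate}[(i)]
\item Exactly one $\xi\in S$ satisfies \eqref{eq:symp}. It is a smooth function of $\bs\phi$ with bounded first and second derivatives, $\bfd(\bs\phi;\xi)\lesssim\bfd(\bs\phi)$, and
\begin{equation}\label{eq:mod-close}
|\xi-\xi_0|\lesssim\|\bs\phi-\bs H(\xi_0)\|_\cE\qquad\text{for all }\xi_0\in S.
\end{equation}
\item Exactly one $\vz=\vz(\bs\phi)$ satisfies $(\vz,\vec0)\in S$ and $\la\phi-H(\vz),Z_k\ra=0$ for all $k$. It is a smooth function of $\bs\phi$, and $\bfd(\bs\phi;\vz,\vec0)\lesssim\bfd(\bs\phi)$.
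\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\eta_1\to0$. For $|\vv|\leq1/2$, the derivatives of $\xi\mapsto\bs H(\xi)$ are bounded in $\cE$, uniformly in $\va$.

If $(\va,\vv)$ and $(\va^{\,\sharp},\vv^{\,\sharp})$ belong to $S$, then $\|H(\va)-H(\va^{\,\sharp})\|_{L^\infty}=o(1)$. Now $H(\va)$ is $o(1)$ at each $a_k$, while $H(\va^{\,\sharp})$ is $o(1)$ only within distance $o(1)$ of the points $a_j^\sharp$. Both $n$-tuples are increasing with large gaps, so $|\va-\va^{\,\sharp}|=o(1)$. Thus $S$ lies in a closed ball $B$, whose radius is $o(1)$ and depends only on $\eta_1$, centered at a point which almost realizes the infimum $\bfd(\bs\phi)$.

Let $F(\xi)\in\R^{2n}$ be the vector of inner products in \eqref{eq:symp}. At $\vv=\vec0$ we have
\begin{equation}\label{eq:dH}
\p_{a_k}\bs H(\va,\vv)=(Z_k,0),\qquad\p_{v_k}\bs H(\va,\vv)=(0,Z_k).
\end{equation}
Hence, by \eqref{eq:f}, the Jacobian of $F$ on $B$ is $\Omega+o(1)$, where $\Omega$ is $M$ times a fixed signed permutation matrix. So $\xi\mapsto\xi-\Omega^{-1}F(\xi)$ is $\frac12$-Lipschitz on $B$. Since $|F(\xi_0)|\lesssim\|\bs\phi-\bs H(\xi_0)\|_\cE$, this map sends $B$ into itself when $\bfd(\bs\phi)$ is small, and its unique fixed point $\xi$ satisfies \eqref{eq:mod-close}. Taking almost minimizing $\xi_0$ gives $\bfd(\bs\phi;\xi)\lesssim\bfd(\bs\phi)$, so $\xi\in S$. Smoothness and the bounds on the derivatives come from the implicit function theorem.

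The proof of (ii) is the same, with $\vv=\vec0$ and $\Omega=-M\operatorname{Id}$, since $\bfd(\bs\phi;\va,\vec0)\lesssim\bfd(\bs\phi;\va,\vv)$ on $S$.
\end{proof}

\section{Estimates on the modulation parameters}\label{sec:mod}
Fix a small $\eta>0$ and set $\eps=4/|\log\eta|$. The implicit constants do not depend on $\eta$, and every fixed positive power of $\eta$ is $O(\eps)$.

\begin{definition}
A solution is \emph{admissible} on an interval $I$ if $E(\bs\phi)\leq nM$ and $\bfd(\bs\phi(t))<\eta$ for all $t\in I$.
\end{definition}

By \eqref{eq:W} and Lemma~\ref{lem:mod}, a kink cluster has energy $nM$. It is therefore admissible on every interval on which $\bfd<\eta$.

\subsection{Basic modulation}
Let $\bs\phi$ be admissible on $I$. We write
\[
\vz(t)=\vz(\bs\phi(t)),\qquad\phi=H(\vz)+g,\qquad\bs g=(g,\p_tg),\qquad\sigma=\|\bs g\|_\cE+\rho^{7/8},
\]
and evaluate $\rho,Z_k,V,\dots$ at $\vz(t)$. Thus $\la g,Z_k\ra=0$ and $\rho+\|g\|_{H^1}^2\lesssim\eta$. In particular,
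\begin{equation}\label{eq:rho-sigma}
\rho^{9/10}\lesssim\eps\sigma.
\end{equation}
Since $\p_t^2\phi\in C(I;H^{-1})$, the function $(t,\vz)\mapsto\la\phi(t)-H(\vz),Z_k\ra$ is $C^2$. Hence $\vz\in C^2(I)$ by the implicit function theorem. We have $\p_t\phi=\p_tg+\sum_kz_k'Z_k$, and \eqref{eq:csf} becomes
\begin{equation}\label{eq:g}
\p_t^2g+\cL g=-\sum_k\big(z_k''Z_k+(z_k')^2Y_k\big)-f-N,\qquad N=g^2\int_0^1(1-s)U'''(H(\vz)+sg)\ud s.
\end{equation}
Differentiating $\la g,Z_k\ra=0$ once and twice, we find
\begin{equation}\label{eq:m}
m_k:=2z_k'\la g,Y_k\ra=-2\la\p_tg,Z_k\ra,\qquad\la\p_t^2g,Z_k\ra=-m_k'+\la g,\p_t^2Z_k\ra.
\end{equation}
Pairing \eqref{eq:g} with $Z_k$ therefore gives the equation of motion
\begin{equation}\label{eq:newton}
(Mz_k'-m_k)'+\p_kW=-\la N,Z_k\ra-r_k,
\end{equation}
where
\begin{equation}\label{eq:r}
\begin{aligned}
r_k&=\la g,\p_t^2Z_k+\p_kf\ra+\sum_{j\neq k}\big(z_j''\la Z_j,Z_k\ra+(z_j')^2\la Y_j,Z_k\ra\big),\\
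m_k'&=2z_k'\la\p_tg,Y_k\ra+2\la g,\p_t^2Z_k\ra,\qquad\quad\p_t^2Z_k=z_k''Y_k+(z_k')^2\p_kY_k.
\end{aligned}
\end{equation}
Note that $\la Y_j,Z_k\ra=\p_j\la Z_j,Z_k\ra$ for $j\neq k$, so \eqref{eq:f} applies to this term.

\begin{lemma}\label{lem:basic}
An admissible solution satisfies
\begin{gather}
|\vz\,'|^2+\sigma^2+|\vz\,''|\lesssim\rho,\label{eq:basic}\\
E(\bs\phi)-nM=\frac M2|\vz\,'|^2+W+Q(\bs g)+O(\eps\sigma^2).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:m}, \eqref{eq:f} and Taylor's formula,
\begin{align*}
\|\p_t\phi\|^2&=\|\p_tg\|^2+M|\vz\,'|^2+O\big(|\vz\,'|^2(\|g\|+\rho^{9/10})\big),\\
E_p(\phi)&=nM+W+\tfrac12\la\cL g,g\ra+O\big(\rho^{9/10}\|g\|+\|g\|_{H^1}^3\big).
\end{align*}
Since $E(\bs\phi)\leq nM$, $|W|\lesssim\rho$ and $Q(\bs g)\simeq\|\bs g\|_\cE^2$, we get $|\vz\,'|^2+\|\bs g\|_\cE^2\lesssim\rho$. By \eqref{eq:rho-sigma}, the errors above are then $O(\eps\sigma^2)$. Finally, \eqref{eq:newton} and \eqref{eq:r} give $M|\vz\,''|\lesssim\rho+(\|g\|+\rho^{9/10})|\vz\,''|$, and the last term can be absorbed.
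\end{proof}

It follows that $\bfd(\bs\phi(t))\simeq\rho(t)$. If $n=1$, then $\rho=0$, so the admissible solutions are the static antikinks and both theorems are immediate. \emph{From now on, $n\geq2$.}

\subsection{Refined modulation}
At this stage, the term $\la N,Z_k\ra$ in \eqref{eq:newton} could be as large as the force $\p_kW$. As in \cite{JKL}, we recognize it as the derivative of a localized momentum. Fix a smooth function $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\bs w=(w,\dot w)$, set
\[
\chi_k=\chi(\eps(x-z_k)),\qquad P_k(\bs w)=\la\chi_k\dot w,\p_xw\ra.
\]

\begin{lemma}\label{lem:linear}
Let $\bs\phi$ be admissible on $I$. If $\bs w=(w,\p_tw)\in C(I;\cE)$ and $h=\p_t^2w+\cL w\in C(I;L^2)$, then
\begin{align}
Q(\bs w)'&=\frac12\sum_kz_k'\la\p_kV,w^2\ra+\la h,\p_tw\ra,\label{eq:Q'}\\
P_k(\bs w)'&=-\frac12\la\p_kV,w^2\ra+O\big(\eps\|\bs w\|_\cE^2+\|h\|\|\bs w\|_\cE\big).\label{eq:P'}
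\end{align}
\end{lemma}

\begin{proof}
Integration by parts, justified by mollifying in $x$, gives \eqref{eq:Q'} and
\[
P_k(\bs w)'=\int_\R\Big(\frac12\chi_k\p_xV\,w^2+\chi_kh\,\p_xw+\p_t\chi_k\,\p_tw\,\p_xw-\frac12\p_x\chi_k\big((\p_tw)^2+(\p_xw)^2-Vw^2\big)\Big)\ud x.
\]
The derivatives of $\chi_k$ are $O(\eps)$. Moreover, $\p_xV=-\sum_j\p_jV$ with $|\p_jV|\lesssim e^{-|x-z_j|}$, and the gaps between the centers exceed $3/\eps$ because $\rho\lesssim\eta$. Hence $\chi_k\p_xV=-\p_kV+O(e^{-1/\eps})$.
\end{proof}

\begin{lemma}\label{lem:p}
For an admissible solution, the momenta $p_k=Mz_k'-m_k-P_k(\bs g)$ satisfy
\begin{equation}\label{eq:p}
|\vec p-M\vz\,'|\lesssim\sqrt\rho\,\sigma,\qquad|\vec p\,'+\nabla W|\lesssim\eps\sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:basic}. By \eqref{eq:f}, \eqref{eq:basic} and \eqref{eq:rho-sigma}, we have $|r_k|\lesssim\eps\sigma^2$, and the right-hand side of \eqref{eq:g} is $O(\eps\sigma)$ in $L^2$. Since $\p_kV=U'''(H(\vz))Z_k$, \eqref{eq:P'} gives
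\[
\la N,Z_k\ra=\tfrac12\la\p_kV,g^2\ra+O(\sigma^3)=-P_k(\bs g)'+O(\eps\sigma^2).
\]
Inserting this into \eqref{eq:newton} proves the second bound.
\end{proof}

\subsection{Decay estimates}\label{ssec:decay}

\begin{lemma}\label{lem:eject}
Suppose that either $\bs\phi$ is admissible on $[t,T]$ and $\bs\phi(T)=\bs H(\vc)$ with $\rho(\vc)<\eta$, or $T=\infty$ and $\bs\phi$ is a kink cluster admissible on $[t,\infty)$. Then
\begin{equation}\label{eq:eject}
\int_t^T\rho\ud s+\sup_{t\leq s\leq T}\sqrt{\rho(s)}\lesssim\sqrt{\rho(t)}.
\end{equation}
In the second case, $\rho(s)^{-1/2}\simeq\rho(t)^{-1/2}+s-t$ for all $s\geq t$.
\end{lemma}

\begin{proof}
Let $q=\sum_kkp_k$, so that $|q|\lesssim\sqrt\rho$. In the first case, $g$ and $\p_t\phi$ vanish at time $T$, hence so do $\vz\,'$ and $q$. In the second case, $q\to0$ as $s\to\infty$. Since $\sum_kk\p_k\rho=-\rho$, \eqref{eq:W} and \eqref{eq:p} give
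\[
q'=-2\kappa^2\rho+O(\eps\rho).
\]
Thus $\int_t^T\rho\simeq q(t)\lesssim\sqrt{\rho(t)}$. By \eqref{eq:basic} we also have $|(\sqrt\rho)'|\lesssim\rho$, and \eqref{eq:eject} follows. If $T=\infty$, the last inequality also gives $\sqrt{\rho(s)}\lesssim\int_s^\infty\rho\simeq q(s)$. Hence $q\simeq\sqrt\rho$ and $(1/q)'\simeq1$.
\end{proof}

By time translation, we may start a cluster at the time which matches its scale.

\begin{definition}
For $\tau\geq1$, a \emph{$\tau$-normalized cluster} is a kink cluster which is admissible on $[\tau,\infty)$ and satisfies $\rho(\vz(\tau))\leq\tau^{-2}$.
\end{definition}

\begin{proposition}\label{prop:decay}
A $\tau$-normalized cluster satisfies, for all $t\geq\tau$,
\begin{equation}\label{eq:decay}
\rho+|\vz\,'|^2+|\vz\,''|\lesssim t^{-2},\qquad\sigma\lesssim t^{-7/4}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from Lemmas~\ref{lem:basic} and~\ref{lem:eject}. For the second, consider the energy of the point particles, $\cH=|\vec p|^2/(2M)+W$, which tends to $0$. Since $E(\bs\phi)=nM$, \eqref{eq:energy} and \eqref{eq:p} give $Q(\bs g)=-\cH+O(\eps\sigma^2)$. Hence $\sigma^2\lesssim|\cH|+t^{-7/2}$. By \eqref{eq:p} and \eqref{eq:rho-sigma},
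\[
\cH'=M^{-1}\vec p\cdot(\vec p\,'+\nabla W)+\nabla W\cdot(\vz\,'-M^{-1}\vec p)=O(\eps\sqrt\rho\,\sigma^2)=O(\eps t^{-1}\sigma^2).
\]
Let $R(t)=\int_t^\infty s^{-1}\sigma(s)^2\ud s$, so that $R\lesssim t^{-2}$ and $|\cH|\lesssim\eps R$. For $\eps$ small we get $\sigma^2\leq R+Ct^{-7/2}$, that is, $-(tR)'\leq Ct^{-7/2}$. Integrating from $t$ to $\infty$ gives $R\lesssim t^{-7/2}$, and hence $\sigma^2\lesssim t^{-7/2}$.
\end{proof}

\section{Existence of a kink cluster with prescribed centers}\label{sec:exist}
We use the following form of the homotopy invariance of the Brouwer degree \cite{LS,GD}.

\begin{theorem}[Continuation principle]\label{thm:degree}
Let $\cO$ be a relatively open subset of $[0,T_1]\times\R^n$ containing $(0,\vz_0)$. Let $\Psi:\cO\to\R^n$ be continuous, with $\Psi(0,\vc)=\vc$ whenever $(0,\vc)\in\cO$. If $\Psi^{-1}(\vz_0)$ is compact, then it meets $\{T_1\}\times\R^n$.
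\end{theorem}

\begin{proposition}\label{prop:exist}
If $\rho(\vz_0)$ is small enough in terms of $\eta$, then there exists a kink cluster which is admissible on $[0,\infty)$ and satisfies $\vz(0)=\vz_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} (Finite intervals.)
Fix $T_1>0$. Let $\bs\psi_{\vc}$ be the solution with $\bs\psi_{\vc}(0)=\bs H(\vc)$. If $\rho(\vc)<\eta$, its energy is less than $nM$ by \eqref{eq:W}. Define
\[
\cO=\big\{(T,\vc)\in[0,T_1]\times\R^n:\ \rho(\vc)<\eta,\ \ \bfd(\bs\psi_{\vc}(s))<\eta\text{ for all }s\in[-T,0]\big\}
\]
and $\Psi(T,\vc)=\vz(\bs\psi_{\vc}(-T))$. The set $\cO$ is relatively open, $\Psi$ is continuous, and $\Psi(0,\vc)=\vc$.

Suppose $\Psi(T,\vc)=\vz_0$. By \eqref{eq:eject} and \eqref{eq:basic}, along $\bs\psi_{\vc}$ we have $\rho+\bfd+|\vz\,'|^2\lesssim\rho(\vz_0)$ on $[-T,0]$. Therefore $|\vc-\vz_0|\leq T_1$, and the inequalities defining $\cO$ hold with $\eta/2$ in place of $\eta$. So $\Psi^{-1}(\vz_0)$ is bounded and closed in $[0,T_1]\times\R^n$. By Theorem~\ref{thm:degree}, $\Psi(T_1,\vc)=\vz_0$ for some $\vc$.

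\textbf{Step 2.} (Passage to the limit.)
Take $T_1=i\in\{1,2,\dots\}$ and translate in time. We obtain solutions $\phi_i=H(\vz_i)+g_i$, admissible on $[0,i]$, with $\vz_i(0)=\vz_0$ and
\begin{equation}\label{eq:unif}
|\vz_i{}'|^2+\|\bs g_i\|_\cE^2\lesssim\rho(\vz_i)\lesssim\rho(\vz_0)\quad\text{on }[0,i],\qquad\int_0^i\rho(\vz_i)\ud t\lesssim1.
\end{equation}
The functions $g_i$ are uniformly H\"older continuous in $(t,x)$, and the $\p_t\phi_i$ are uniformly Lipschitz in time with values in $H^{-1}$. By the Arzel\`a--Ascoli theorem, along a subsequence $\vz_i\to\vz$ and $g_i\to g$ locally uniformly. With $\phi=H(\vz)+g$, we also have $(g_i(t),\p_t\phi_i(t))\rightharpoonup(g(t),\p_t\phi(t))$ in $\cE$ for each $t\geq0$. The limit satisfies \eqref{eq:csf} in distributions and is locally bounded in time with values in the energy space. By Duhamel's formula, it is a solution.

From \eqref{eq:unif} we get
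\[
\bfd(\bs\phi(t))\leq\bfd(\bs\phi(t);\vz(t),\vec0)\lesssim\rho(\vz(t))\lesssim\rho(\vz_0),
\]
so $\bfd(\bs\phi(t))<\eta$ for all $t\geq0$. The function $\rho(\vz(t))$ is Lipschitz and integrable, so it tends to $0$, and $\bs\phi$ is a kink cluster. The orthogonality conditions pass to the limit, hence $\vz(\bs\phi(0))=\vz_0$.
\end{proof}

\section{Comparison of two kink clusters}\label{sec:diff}
\subsection{A convexity lemma}
The following lemma is all that we need to know about the Toda system.

\begin{lemma}\label{lem:convex}
Let $\vb$ be a $C^1$ curve in a Euclidean space, defined for $t\geq\tau\geq1$, such that $\vb\,'\to0$ and
\[
(\vb\,'-\vec e_1)'=A\vb+\vec e_2,
\]
where the matrix $A$ and the vectors $\vec e_1,\vec e_2$ are continuous in $t$. Assume that, for some $C_1,\Lambda,\mu\geq0$ and all vectors $\vec u$,
\[
|A|\leq C_1t^{-2},\qquad\vec u\cdot A\vec u\geq\mu t^{-2}|\vec u|^2,\qquad|\vec e_1|+t|\vec e_2|\leq\Lambda t^{-5/4}.
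\]
Then, with a constant depending only on $C_1$,
\[
|\vb(t)|+t|\vb\,'(t)|\lesssim|\vb(\tau)|+\Lambda\tau^{-1/4}\qquad\text{for all }t\geq\tau.
\]
If $\mu>0$, then in addition $\vb(t)\to0$.
\end{lemma}

\begin{proof}
The function $\vc=\vb+\int_t^\infty\vec e_1$ is $C^2$ and satisfies
\[
|\vc-\vb|+t|\vc\,'-\vb\,'|\lesssim\Lambda t^{-1/4},\qquad\vc\,''=A\vc+O(\Lambda t^{-9/4}).
\]
Letting $\delta\to0$ in the inequality $\big(\sqrt{|\vc|^2+\delta}\big)''\geq\vc\cdot\vc\,''/\sqrt{|\vc|^2+\delta}$, we see that for a suitable $C$ the function $y=|\vc|+C\Lambda t^{-1/4}$ satisfies
\[
y''\geq\mu t^{-2}|\vc|\geq0
\]
in distributions. Thus $y$ is convex. It is also $o(t)$, so it is nonincreasing. This bounds $|\vb|$ and gives $|\vc\,''|\lesssim t^{-2}y(\tau)$. Integrating from $t$ to $\infty$, we bound $t|\vb\,'|$.

If $\mu>0$ and $\lim y>0$, then $y''\geq ct^{-2}$ for large $t$, with some $c>0$. Hence $y'\leq-c/t$, which contradicts $y\geq0$.
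\end{proof}

\subsection{The difference estimate}

\begin{proposition}\label{prop:diff}
Let $\tau$ be large enough in terms of $\eta$. Any two $\tau$-normalized clusters $\bs\phi$ and $\bs\phi^\sharp$ satisfy
\[
\|\bs g^\sharp(\tau)-\bs g(\tau)\|_\cE+|(\vz^{\,\sharp})'(\tau)-\vz\,'(\tau)|\lesssim\tau^{-3/4}|\vz^{\,\sharp}(\tau)-\vz(\tau)|.
\]
\end{proposition}

\begin{proof}
For a quantity $X$ attached to $\bs\phi$, let $\Delta X=X^\sharp-X$. Set
\[
\vb=\Delta\vz,\qquad\bs w=\Delta\bs g,\qquad\beta=|\vb|+t|\vb\,'|,\qquad\omega=\|\bs w\|_\cE+t^{-7/4}\beta,
\]
and
\[
\beta_*=\sup_{t\geq\tau}t^{-1/4}\beta(t),\qquad\omega_*=\sup_{t\geq\tau}t^{1/2}\omega(t).
\]
By \eqref{eq:decay}, $\beta$ grows at most logarithmically, so both suprema are finite. We do not assume that $\vb$ is small.

\textbf{Step 1.} (Difference of the equations of motion.)
Since $\rho$ is convex, $\rho\lesssim t^{-2}$ on the whole segment from $\vz(t)$ to $\vz^{\,\sharp}(t)$. Lemma~\ref{lem:inter}, the bounds \eqref{eq:decay} and the mean value theorem give the following table, up to constants. Here $j\neq k$, and functions of $x$ are measured in $L^2$, except for $V$ (in $L^\infty$) and $\bs g$ (in $\cE$).
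\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
X&\text{bound on }X\text{ and }X^\sharp&\text{bound on }\Delta X\\\hline
Z_k,\ Y_k,\ \p_kY_k,\ V&1&\beta\\
\vz\,'&t^{-1}&t^{-1}\beta\\
\vz\,'',\ \p_t^2Z_k&t^{-2}&|\vb\,''|+t^{-2}\beta\\
\nabla W&t^{-2}&t^{-2}\beta\\
f,\ \p_kf,\ \la Z_j,Z_k\ra,\ \la Y_j,Z_k\ra&t^{-7/4}&t^{-7/4}\beta\\
\bs g&t^{-7/4}&\omega\\
N&t^{-7/2}&t^{-7/4}\omega
\end{array}
\]
Applying the product rule for differences to \eqref{eq:m} and \eqref{eq:r}, we obtain
\begin{equation}\label{eq:Dm}
\begin{gathered}
|\Delta m_k|\lesssim t^{-1}\omega,\qquad|\Delta m_k'|\lesssim t^{-1}\omega+t^{-7/4}|\vb\,''|,\\
|\Delta r_k|+|\Delta\la N,Z_k\ra|\lesssim t^{-7/4}(\omega+|\vb\,''|).
\end{gathered}
\end{equation}
Subtract the two equations \eqref{eq:newton} and absorb the terms $t^{-7/4}|\vb\,''|$. This gives
\begin{equation}\label{eq:b''}
|\vb\,''|\lesssim\nu:=t^{-7/4}\beta+t^{-1}\omega,\qquad\text{where}\quad\nu\leq2\omega.
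\end{equation}
Returning to \eqref{eq:newton} with this bound, and using \eqref{eq:W}, we find
\begin{equation}\label{eq:b}
(\vb\,'-M^{-1}\Delta\vec m)'=A\vb+O(t^{-7/4}\omega+t^{-3}\beta),\qquad A=\frac{2\kappa^2}M\int_0^1\nabla^2\rho(\vz+s\vb)\ud s.
\end{equation}
The matrix $A$ is nonnegative, and $|A|\lesssim t^{-2}$.

\textbf{Step 2.} (Difference of the remainders.)
We show that $\omega_*\lesssim\beta_*$. Subtracting the two equations \eqref{eq:g} gives
\[
h:=\p_t^2w+\cL w=-\sum_kb_k''Z_k+h_1,
\]
where $\cL$ and $Z_k$ are those of $\bs\phi$, and
\[
h_1=-(\Delta V)g^\sharp-\sum_k\Big((z_k^\sharp)''\Delta Z_k+\Delta\big((z_k')^2Y_k\big)\Big)-\Delta f-\Delta N.
\]
The table shows that $\|h_1\|\lesssim t^{-7/4}(\beta+\omega)$. Hence $\|h_1\|+\|h\|\lesssim\nu$ by \eqref{eq:b''}. The orthogonality conditions, \eqref{eq:m} and \eqref{eq:Dm} give
\begin{equation}\label{eq:w-orth}
\begin{aligned}
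\la w,Z_k\ra&=-\la g^\sharp,\Delta Z_k\ra=O(t^{-7/4}\beta),\\
\la\p_tw,Z_k\ra&=-\tfrac12\Delta m_k-\la\p_tg^\sharp,\Delta Z_k\ra=O(\nu).
\end{aligned}
\end{equation}
Consider the functional
\[
\cI=Q(\bs w)+\sum_kz_k'P_k(\bs w).
\]
It tends to $0$ as $t\to\infty$. Since $|\vz\,'|\lesssim\tau^{-1}$, Lemma~\ref{lem:coer} and \eqref{eq:w-orth} yield
\begin{equation}\label{eq:I-coer}
\omega^2\lesssim|\cI|+t^{-7/2}\beta^2.
\end{equation}
When we differentiate $\cI$, the terms containing $\p_kV$ in \eqref{eq:Q'} and \eqref{eq:P'} cancel. What remains is
\begin{align*}
|\cI'|&\lesssim|\la h_1,\p_tw\ra|+\sum_k|b_k''||\la Z_k,\p_tw\ra|+|\vz\,''|\omega^2+|\vz\,'|(\eps\omega^2+\|h\|\omega)\\
&\lesssim t^{-7/4}(\beta+\omega)\omega+\nu^2+t^{-2}\omega^2+t^{-1}(\eps\omega^2+\nu\omega).
\end{align*}
We have $\nu^2+t^{-1}\nu\omega\lesssim t^{-7/4}\beta\omega+t^{-2}\omega^2$, and we may assume $\tau^{-3/4}\leq\eps$. Therefore
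\[
|\cI'|\lesssim t^{-7/4}\beta\omega+\eps t^{-1}\omega^2\leq t^{-2}(\beta_*\omega_*+\eps\omega_*^2).
\]
Integrate from $t$ to $\infty$, insert the result into \eqref{eq:I-coer} and multiply by $t$. We obtain $\omega_*^2\lesssim\beta_*\omega_*+\eps\omega_*^2+\beta_*^2$. For $\eps$ small, it follows that $\omega_*\lesssim\beta_*$.

\textbf{Step 3.} (Convexity.)
By Step 2, $|\Delta\vec m|\lesssim t^{-3/2}\beta_*$, and the error term in \eqref{eq:b} is $O(t^{-9/4}\beta_*)$. Thus Lemma~\ref{lem:convex} applies with $\mu=0$ and $\Lambda\lesssim\beta_*$. It gives
\[
\beta_*\leq\tau^{-1/4}\sup_{t\geq\tau}\beta(t)\lesssim\tau^{-1/4}|\vb(\tau)|+\tau^{-1/2}\beta_*.
\]
For $\tau$ large, we conclude that $\omega_*+\beta_*\lesssim\tau^{-1/4}|\vb(\tau)|$. Since $\|\bs w(\tau)\|_\cE\leq\tau^{-1/2}\omega_*$ and $|\vb\,'(\tau)|\leq\tau^{-3/4}\beta_*$, the proof is complete.
\end{proof}

\section{Proof of the classification}\label{sec:proof}
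The last two sections classify the clusters by their centers. It remains to pass from centers to positions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=\eta_0$ and define $\tau$ by $\tau^{-2}=ne^{2-L}$. Then $\tau$ is as large as we wish if $L_0$ is large. By time translation, we may assume $t_0=\tau$. The convex set $D=\{\vz:\rho(\vz)\leq\tau^{-2}\}$ contains the closed unit ball $B$ centered at $\va_0$.

By Propositions~\ref{prop:exist} and~\ref{prop:diff}, for each $\vz\in D$ there is exactly one $\tau$-normalized cluster whose centers at time $\tau$ are $\vz$. Write its state at time $\tau$ as $\bs H(\vz)+\bs\Gamma(\vz)$, so that $\bs\Gamma=\bs g(\tau)+\big(0,\sum_kz_k'(\tau)Z_k\big)$. By \eqref{eq:decay} and Proposition~\ref{prop:diff},
\begin{equation}\label{eq:Gamma}
\|\bs\Gamma(\vz)\|_\cE\lesssim\tau^{-1},\qquad\|\bs\Gamma(\vz^{\,\sharp})-\bs\Gamma(\vz)\|_\cE\lesssim\tau^{-3/4}|\vz^{\,\sharp}-\vz|.
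\end{equation}

For $\vz\in D$ and small $\bs u\in\cE$, let $\Theta(\vz,\bs u)=\va(\bs H(\vz)+\bs u)-\vz$. By Lemma~\ref{lem:mod}, $\Theta$ has bounded first and second derivatives, and $\Theta(\vz,\bs0)=0$. Hence $|\Theta|+|\nabla\Theta|\lesssim\|\bs u\|_\cE$. Together with \eqref{eq:Gamma}, this shows that $\theta(\vz)=\Theta(\vz,\bs\Gamma(\vz))$ is bounded by $1$ and $\frac12$-Lipschitz on $D$, provided $\tau$ is large. So $\vz\mapsto\va_0-\theta(\vz)$ is a contraction of $B$, and the equation
\begin{equation}\label{eq:final}
\vz+\theta(\vz)=\va_0
\end{equation}
has exactly one solution in $B$. The corresponding cluster has the two properties in the theorem.

Conversely, let $\bs\phi$ be any solution with these two properties, and let $\vz=\vz(\bs\phi(\tau))$. By \eqref{eq:mod-close} with $\xi_0=(\vz,\vec0)$, we have $|\vz-\va_0|\lesssim\sqrt{\eta_0}$, so $\vz\in B$. Thus $\bs\phi$ is a $\tau$-normalized cluster, $\bs\phi(\tau)=\bs H(\vz)+\bs\Gamma(\vz)$, and $\vz$ solves \eqref{eq:final}. This proves uniqueness.

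By \eqref{eq:decay}, $\bfd(\bs\phi(t))\lesssim t^{-2}\simeq(e^L+(t-\tau)^2)^{-1}$. Finally, the solution of \eqref{eq:final} is a $2$-Lipschitz function of $\va_0$, and $\bs H(\vz)+\bs\Gamma(\vz)$ is a Lipschitz function of $\vz$.
\end{proof}

\section{Asymptotic behavior and characterization of kink clusters}\label{sec:asym}
\subsection{The law of motion}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
The conclusion is unaffected by time translation, so we may assume that $\bs\phi$ is $\tau$-normalized. In this proof, constants may depend on $\bs\phi$. Let $\vz^{\,*}(t)$ be defined by $\sum_kz_k^*=0$ and
\[
z_{k+1}^*-z_k^*=2\log(\kappa t)-\log\frac{Mk(n-k)}2.
\]
Then $(z_k^*)'=(2k-n-1)/t$, and $\vz^{\,*}$ solves \eqref{eq:toda}, because
\[
2\kappa^2\p_k\rho(\vz^{\,*})=Mt^{-2}\big(k(n-k)-(k-1)(n-k+1)\big)=Mt^{-2}(n+1-2k).
\]
Let $\vb=\vz-\vz^{\,*}$. By \eqref{eq:p}, \eqref{eq:W} and \eqref{eq:decay},
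\begin{equation}\label{eq:b-asym}
(\vb\,'-\vec e_1)'=A\vb+O(t^{-3}),\qquad A=\frac{2\kappa^2}M\int_0^1\nabla^2\rho(\vz^{\,*}+s\vb)\ud s,
\end{equation}
where $\vec e_1=\vz\,'-M^{-1}\vec p=O(t^{-11/4})$. As before, $A\geq0$ and $|A|\lesssim t^{-2}$. By Lemma~\ref{lem:convex}, $\vb$ is bounded.

Consequently, the $k$th gap of $\vz^{\,*}+s\vb$ is $2\log t+O(1)$ for every $k$, and
\[
\vec u\cdot A\vec u\gtrsim t^{-2}\sum_k(u_{k+1}-u_k)^2.
\]
The matrix $A$ is symmetric and annihilates $(1,\dots,1)$. We may therefore project \eqref{eq:b-asym} on the orthogonal complement of this vector, where Lemma~\ref{lem:convex} applies with $\mu>0$. We obtain $b_{k+1}-b_k\to0$ for all $k$. Then $A\vb=o(t^{-2})$, and integrating \eqref{eq:b-asym} from $t$ to $\infty$ gives $t\vb\,'\to0$.

Finally, by \eqref{eq:dH} and \eqref{eq:decay},
\[
\|\bs\phi-\bs H(\vz,\vz\,')\|_\cE\lesssim\|\bs g\|_\cE+|\vz\,'|^2\lesssim t^{-7/4}.
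\]
So \eqref{eq:mod-close} gives $|\va-\vz|+|\vv-\vz\,'|\lesssim t^{-7/4}$, and all three claims follow.
\end{proof}

\subsection{Clusters as solutions of minimal energy}\label{ssec:char}
As in \cite{JL}, the equivalence of the two definitions rests on Bogomolny's identity \cite{Bog}.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
A cluster has energy $nM$. For the points $x_k(t)$ we can take the midpoints between consecutive centers, together with two points far to the left and to the right.

Conversely, assume that $E(\bs\phi)\leq nM$ and that such points exist. All limits below are taken as $t\to\infty$. Let $G(u)=\int_0^u\sqrt{2U}$, so that $G(1)-G(-1)=M$. On $(x_{k-1},x_k)$ we have
\[
\tfrac12(\p_x\phi)^2+U(\phi)=\tfrac12h_k^2+(-1)^k\p_xG(\phi),\qquad h_k=\p_x\phi-(-1)^k\sqrt{2U(\phi)},
\]
and the integral of $(-1)^k\p_xG(\phi)$ over this interval tends to $M$. Hence $\|\p_t\phi\|\to0$ and $\|h_k\|_{L^2(x_{k-1},x_k)}\to0$.

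Choose a zero $z_k\in(x_{k-1},x_k)$ of $\phi(t)$. The function $K_k$ vanishes at $z_k$ and solves $\p_xK_k=(-1)^k\sqrt{2U(K_k)}$. Since $U\geq0$ is smooth, $\sqrt U$ is locally Lipschitz. By Gronwall's inequality, for each fixed $R$ we have $\phi-K_k\to0$, uniformly and in $H^1$, on $[z_k-R,z_k+R]\cap[x_{k-1},x_k]$. Since $H(R)<1$, it follows that $[z_k-R,z_k+R]\subset(x_{k-1},x_k)$ for large $t$. The same statements then hold for some $R=R(t)\to\infty$.

These $n$ disjoint intervals carry energy $nM-o(1)$, so their complement carries energy $o(1)$. On each component of the complement, the oscillation of $G(\phi)$ is at most the energy. Therefore $\phi$ stays uniformly close there to the vacuum $\pm1$ which it approximates at the endpoints. Near this vacuum $U(\phi)\simeq(\phi\mp1)^2$, so $\phi\mp1\to0$ in $H^1$ on the component. Altogether, $\|\bs\phi-\bs H(\vz)\|_\cE^2+\rho(\vz)\to0$.
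\end{proof}

\end{document}
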